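\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\crm}{\mathrm{c}}
\newcommand{\Pq}{\mathbf{P}}
\newcommand{\Qa}{\mathbf{Q}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\Short}{\mathrm{Short}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
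\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Absence of N\'eel order and exponential decay of correlations\\
for disordered planar antiferromagnets in a uniform field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ising antiferromagnet on $\Z^2$ with Hamiltonian
\begin{align*}
H(s)=\sum_{x\sim y}\chi_x\chi_yK_{xy}\,s_xs_y-h\sum_x s_x .
\end{align*}
The exchange constants $K_{xy}\geq0$ are i.i.d.\ and bounded, the $\chi_x$ are
i.i.d.\ occupation variables, and the field $h\neq0$ is uniform and deterministic.
We prove that, unless the couplings are deterministic, the influence of the
boundary condition decays exponentially at every positive temperature.
Hence the Gibbs measure is unique, there is no N\'eel order, and the pressure is smooth.
This confirms a prediction that goes back to Fishman and Aharony.
The disorder does not couple to the order parameter. The main step of the proof
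shows that a signed combination of local changes of the couplings nevertheless
acts on the free energy like a staggered field.
\end{abstract}

\section{Introduction}\label{sec:intro}
The Ising antiferromagnet is the standard model of a magnet whose ordered phases
break the translation symmetry of the lattice. It has spins $s_x=\pm1$ and the
formal Hamiltonian
\begin{align}\label{eq:pure}
K\sum_{x\sim y}s_xs_y-h\sum_xs_x,\qquad K>0.
\end{align}
A uniform field favours neither of the two chessboard configurations, and
Dobrushin \cite{Dob} proved that on $\Z^2$ two N\'eel phases coexist at low
temperature whenever $|h|<4K$.

Real antiferromagnets contain impurities, which make the exchange constants random
or leave sites vacant. Fishman and Aharony \cite{FA} argued in 1979 that random exchange
together with a uniform field generates an effective random \emph{staggered} field.
Cardy \cite{Car} extended their argument to site dilution. By the heuristic of Imry and Ma
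\cite{IM}, a random field destroys order in two dimensions. The prediction is therefore
that an arbitrarily small uniform field removes the N\'eel transition of a planar
antiferromagnet with arbitrarily weak disorder. This was observed in
$\mathrm{Rb}_2\mathrm{Co}_{0.85}\mathrm{Mg}_{0.15}\mathrm{F}_4$ \cite{FKJCG}, and the
mechanism is the basis of much of the experimental work on random fields
\cite{Bel}. It has been analysed rigorously for Curie--Weiss models \cite{ABP}.
For the lattice model we are not aware of a proof, even of the absence of N\'eel order.
In this paper we prove the prediction, with exponential decay of correlations,
for every bounded non-degenerate law of the disorder.

Much is known when the random field is put into the Hamiltonian by hand. Aizenman and
Wehr \cite{AW} proved uniqueness of the Gibbs measure for the planar random field Ising model.
For Gaussian fields, rates were obtained by Chatterjee \cite{Cha} and by Aizenman and
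Peled \cite{AP}, and exponential decay was proved by Ding and Xia \cite{DX} and by Aizenman,
Harel and Peled \cite{AHP}. Uniqueness without a rate was recently shown for the hard-core
model with random activities or vacancies \cite{ACHP} and for the Widom--Rowlinson model in a
random field \cite{JKK}. In these models each disorder variable pushes the system towards one
of the phases, so the free energy difference between the phases is monotone in it. The authors
of \cite{ACHP} point out that their proof does not readily extend to disorder on the bonds.

For random exchange this monotonicity fails. Every bond joins an even site to an odd site,
and by symmetry a single coupling has on average no effect on the free energy difference.
The general rounding theorems of \cite{AW} and of Dario, Harel and Peled \cite{DHP} control
averages of the observables conjugate to the disorder. Here these are the bond energies,
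whose averages agree in the two N\'eel phases anyway.
Our starting point is that, for $h\neq0$, the expectation of a spin is a linear combination of
expectations of functions of its four bonds. The latter are ratios of partition functions
with modified couplings. Free energies only give access to the logarithms of these ratios,
but the logarithm can be linearized at a site that is shielded from the boundary by its
surroundings. A qualitative argument shows that shielded sites exist. The outcome is a bound,
linear in the boundary influence, which replaces monotonicity. With this bound we can follow
the geometric strategy of \cite{DX,AHP}.

The paper is organized as follows. Section~\ref{sec:model} defines the model and states the
main result. Section~\ref{sec:perc} collects the facts on disagreement percolation that we need.
In Section~\ref{sec:AW} we prove uniqueness without a rate for positive couplings, and in
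Section~\ref{sec:field} we use it to construct the effective random field.
Section~\ref{sec:decay} contains the geometric part and completes the proof.

\section{Antiferromagnets with disorder}\label{sec:model}
We write $|\cdot|$ for the Euclidean norm and $\dist$ for the distance in the maximum norm.
Let $\Lambda_L(z)=\{x\in\Z^2:\dist(x,z)\leq L\}$, $\Lambda_L=\Lambda_L(0)$ and
$S_L=\Lambda_L\setminus\Lambda_{L-1}$. Edges are nearest neighbour pairs, and an edge
\emph{meets} a set if one of its endpoints lies in it. For an edge $e=\{x,y\}$ we put
$\sigma_e=\sigma_x\sigma_y$.

The disorder consists of i.i.d.\ variables $\chi_x\in\{0,1\}$ with $\P(\chi_x=1)=p$ and,
independently, i.i.d.\ variables $K_e\in[0,K_{\max}]$. We call it \emph{non-degenerate} if
$\chi_x\chi_yK_{xy}$ is not almost surely constant. This includes random exchange ($p=1$ and
$K_e>0$ non-constant), bond dilution, and site dilution ($0<p<1$ and $K_e=K>0$).
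The symbols $\P$ and $\E$ always refer to the disorder. We group it into the i.i.d.\ variables
\begin{align}
\xi_x=\bigl(\chi_x,\,K_{x,x+(1,0)},\,K_{x,x+(0,1)}\bigr),\qquad x\in\Z^2 .
\end{align}
For finite $B\subset\Z^2$ the law of $\xi_B=(\xi_x)_{x\in B}$ is denoted by $\P_B$, and
$\xi^{B,\omega}$ is the disorder obtained from $\xi$ by replacing $\xi_B$ with $\omega$.
Note that $\xi_B$ determines the couplings of the edges contained in $B$, and affects only
edges that meet $B$.

It is convenient to reverse the spins on the odd sublattice. At inverse temperature $\beta$ put
\begin{align}
\sigma_x=(-1)^{x_1+x_2}s_x,\qquad J_{xy}=\beta\chi_x\chi_yK_{xy},\qquad
h_x=(-1)^{x_1+x_2}\beta h,\qquad \bar J=\beta K_{\max}.
\end{align}
Then $-\beta H=\sum_eJ_e\sigma_e+\sum_xh_x\sigma_x$, which is a ferromagnet in a staggered field.

\begin{definition}[Gibbs measures]
For finite $\Lambda\subset\Z^2$ and $\tau\in\{\pm1\}^{\Z^2}$, the measure $\mu_\Lambda^\tau[\xi]$
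lives on the configurations that equal $\tau$ outside $\Lambda$ and is given by
\begin{align}
\mu^\tau_\Lambda[\xi](\sigma)=\frac1{Z^\tau_\Lambda[\xi]}
\exp\Bigl(\sum_{e\text{ meets }\Lambda}J_e\sigma_e+\sum_{x\in\Lambda}h_x\sigma_x\Bigr).
\end{align}
A Gibbs measure on $\Z^2$ is a probability measure with these conditional distributions.
\end{definition}
We often drop $\xi$ from the notation. The constant boundary conditions $\tau=\pm$ are the two
N\'eel configurations. By the FKG inequality (see \cite[Chapter 3]{FV}), $\mu^\tau_\Lambda$ is
stochastically increasing in $\tau$, and
$\mu^-_{\Lambda'}\preceq\mu^\tau_\Lambda\preceq\mu^+_{\Lambda'}$ for $\Lambda'\subset\Lambda$.
The monotone limits $\mu^\pm=\lim_{\Lambda\uparrow\Z^2}\mu^\pm_\Lambda$ exist, and every Gibbs
measure lies between them.

\begin{definition}[Boundary influence]
For finite $V,\Lambda\subset\Z^2$ we put
\begin{align}
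\delta_x^\Lambda=\tfrac12\bigl(\mu^+_\Lambda(\sigma_x)-\mu^-_\Lambda(\sigma_x)\bigr),\qquad
X(V,\Lambda)=\sum_{x\in V}\delta^\Lambda_x,\qquad m(L)=\E\,\delta_0^{\Lambda_L}.
\end{align}
\end{definition}
Thus $\delta^\Lambda_x\in[0,1]$ is decreasing in $\Lambda$, and equals $1$ for $x\notin\Lambda$.
Its law is invariant under all automorphisms of $\Z^2$, since those that exchange the
sublattices can be combined with a global spin flip. For a local function $g$ let $\osc_y(g)$
be the largest change of $g$ under a flip of $\sigma_y$. A monotone coupling gives
\begin{align}\label{eq:coupling}
|\mu_\Lambda^+(g)-\mu(g)|\leq\sum_y\osc_y(g)\,\delta_y^\Lambda
\qquad\text{whenever }\mu_\Lambda^-\preceq\mu\preceq\mu_\Lambda^+ .
\end{align}
Our main result is the following.

\begin{theorem}\label{th:main}
Let the disorder be non-degenerate, $0<\beta<\infty$ and $h\neq0$. Then there are $C,c>0$ such
that for all $L\geq1$
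\begin{align}
\E\Bigl(\sup_{\tau,\tau'}\bigl|\mu^\tau_{\Lambda_L}(s_0)-\mu^{\tau'}_{\Lambda_L}(s_0)\bigr|\Bigr)
=2m(L)\leq Ce^{-cL}.
\end{align}
The constants can be chosen uniformly for $(\beta,h)$ in compact subsets of
$(0,\infty)\times(\R\setminus\{0\})$.
\end{theorem}

The theorem rules out both a magnetic Bragg peak and a singularity of the specific heat.

\begin{corollary}\label{co:main}
Under the assumptions of Theorem~\ref{th:main} the following hold.
\begin{enumerate}
\item[(a)] Almost surely there is a unique Gibbs measure $\mu$.
\item[(b)] We have $\E|\mu(s_xs_y)-\mu(s_x)\mu(s_y)|\leq Ce^{-c|x-y|}$ and
$\E\,\mu\bigl((\sum_{x\in\Lambda_L}(-1)^{x_1+x_2}s_x)^2\bigr)\leq C|\Lambda_L|$.
\item[(c)] The pressure $\lim_L|\Lambda_L|^{-1}\E\ln Z^+_{\Lambda_L}$ is a $C^\infty$ function of
$(\beta,h)\in(0,\infty)\times(\R\setminus\{0\})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $m(L)\to0$, \eqref{eq:coupling} gives $\mu^+=\mu^-$ almost surely, which is (a).
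Let $f$ and $g$ be bounded by $1$ and depend on the spins in $V$ and $V'$, where
$\dist(V,V')>R$. Conditioning on the spins outside $\bigcup_{x\in V}\Lambda_R(x)$ and using
\eqref{eq:coupling}, we get
\begin{align}\label{eq:cov}
\E|\mu(fg)-\mu(f)\mu(g)|\leq4|V|\,m(R).
\end{align}
This gives the first bound in (b). Moreover, $\mu(s_x)$ differs by at most
$2\delta_x^{\Lambda_R(x)}$ from a function of $\xi_{\Lambda_{R+1}(x)}$. Hence the covariances of
the spins under the averaged measure $\E\mu$ also decay exponentially. By uniqueness,
$\E\mu(s_x)$ does not depend on $x$, and the second bound follows.

For (c) we compute the pressure on tori of even side length, where \eqref{eq:cov} holds as long
as the side length is at least $2R+3$. A derivative of order $n$ of $\ln Z$ with respect to
$(\beta,\beta h)$ is a sum of joint cumulants of $n$ bounded site or edge observables.
If their supports have total diameter $D$, they split into two groups at distance at least
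$D/n-1$. The cumulant would vanish if the groups were independent, so by \eqref{eq:cov} its
mean absolute value is at most $C_ne^{-c_nD}$. Thus all derivatives of the finite volume
pressure are bounded, uniformly in the volume and locally uniformly in the parameters.
\end{proof}

Theorem~\ref{th:main} is proved in Section~\ref{sec:decay}. None of its three assumptions can be
dropped. Without disorder there is N\'eel order by \cite{Dob}. For $h=0$, $p=1$ and $K_e$ bounded
away from zero, there is N\'eel order at low temperature by the Peierls argument. Finally, if
$p=1$ and $K_e\geq|h|/4$, both N\'eel configurations minimize every term
$K_{xy}s_xs_y-\frac h4(s_x+s_y)$, so both are ground states. In this last respect the model
differs from the random field Ising model.

From now on $\beta$, $h$ and the law of the disorder are fixed as in the theorem. Constants
$C,c>0$ may depend on them and may change from line to line.

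\section{The disagreement percolation model}\label{sec:perc}
In this section we represent the boundary influence and the surface tension as connection
probabilities. Up to the form of the edge variables, these results are those of
\cite{AP,AHP}. We include the short proofs because our couplings are inhomogeneous.

Given $\xi$ and a finite set $\Lambda$, let $\Pq_\Lambda$ be the law of independent
configurations $\sigma\sim\mu^+_\Lambda$ and $\sigma'\sim\mu^-_\Lambda$, together with independent
marks $\zeta_e\in\{0,1\}$ satisfying $\Pq_\Lambda(\zeta_e=0)=e^{-4J_e}$.
Let $\Qa_\Lambda=\E\Pq_\Lambda$ be the averaged law. An edge that meets $\Lambda$ is \emph{open}
if $\zeta_e=1$ and $(\sigma,\sigma')=(+1,-1)$ at both endpoints. We write $\leftrightarrow$ for
connection by open edges. The \emph{disagreement cluster} $\Dcal$ is the set of open edges that
are connected to $\Lambda^\crm$. Its averaged law is covariant under all automorphisms of $\Z^2$,
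because the map $(\sigma,\sigma')\mapsto(-\sigma',-\sigma)$ preserves the open edges.

We write $A\Subset\Lambda$ if $A\subset\Lambda$ and no edge joins $A$ to $\Lambda^\crm$. In this
case let $Z^{a,b}$ be the partition function in $\Lambda\setminus A$ with boundary condition $a$
on $A$ and $b$ on $\Lambda^\crm$. The free energy difference and the surface tension are
\begin{align}
F_\Lambda(\xi)=\ln\frac{Z^+_\Lambda[\xi]}{Z^-_\Lambda[\xi]},\qquad
T(A,\Lambda)=\ln\frac{Z^{+,+}Z^{-,-}}{Z^{+,-}Z^{-,+}} .
\end{align}
If $\xi'$ is another disorder, with couplings $J'$, then
\begin{align}\label{eq:dF}
F_\Lambda(\xi')-F_\Lambda(\xi)=\ln\frac{\mu^+_\Lambda[\xi](g)}{\mu^-_\Lambda[\xi](g)},
\qquad g=\exp\Bigl(\sum_{e\text{ meets }\Lambda}(J'_e-J_e)\sigma_e\Bigr).
\end{align}

\begin{lemma}\label{le:rep}
We have $\delta^\Lambda_x=\Pq_\Lambda(x\leftrightarrow\Lambda^\crm)$. For $A\Subset\Lambda$ we have
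$e^{-T(A,\Lambda)}=\Pq_{\Lambda\setminus A}(A\not\leftrightarrow\Lambda^\crm)$.
\end{lemma}
\begin{proof}
Put $u=(\sigma-\sigma')/2$ and $v=(\sigma+\sigma')/2$. The weight of the pair is
$\exp(2\sum J_{xy}(u_xu_y+v_xv_y)+2\sum h_xv_x)$. Given $v$, the field $u$ is therefore an Ising
model on $\{v=0\}$ with couplings $2J_e$ and no external field. The edges with $\zeta_{xy}=1$
and $u_x=u_y\neq0$ are its Edwards--Sokal bonds \cite{ES}. The joint weight of $u$, $v$ and these
bonds does not change if we reverse the sign of $u$ on a bond cluster. Hence clusters that avoid
$\Lambda^\crm$ do not contribute to the mean of $u_x$, which is $\delta^\Lambda_x$. On the other
clusters $u=1$ and all bonds are open. This proves the first identity.

The product $Z^{+,+}Z^{-,-}$ is the total weight of the configurations with $u=1$ on
$A\cup\Lambda^\crm$. The product $Z^{-,+}Z^{+,-}$ is the total weight of those with $u=-1$ on $A$
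and $u=1$ on $\Lambda^\crm$. Reversing $u$ on the clusters that meet $A$ maps the latter
configurations bijectively onto those of the former in which $A\not\leftrightarrow\Lambda^\crm$.
\end{proof}

\begin{lemma}\label{le:dom}
Let $V_1,\dots,V_k\subset\Lambda$ satisfy $\dist(V_i,V_j)\geq3$ for $i\neq j$. Let $E_i$ be an
increasing event for $\Dcal$ that depends only on the edges that meet $V_i$. Then
\begin{align}
\Qa_\Lambda(E_1\cap\dots\cap E_k)\leq\prod_{i=1}^k\Qa_{V_i}(E_i).
\end{align}
\end{lemma}
\begin{proof}
An edge of $\Dcal$ that meets $V_i$ is connected to $V_i^\crm$ by open edges that meet $V_i$.
It remains so if we set $(\sigma,\sigma')=(+1,-1)$ outside $V_i$. The set of edges with this
property is increasing in $(\sigma,-\sigma')$. Given the spins outside $\bigcup V_i$, the
configurations in the sets $V_i$ are independent, $\sigma$ is dominated by $\mu^+_{V_i}$, and
$\sigma'$ dominates $\mu^-_{V_i}$. So $\Pq_\Lambda(\bigcap E_i)\leq\prod\Pq_{V_i}(E_i)$, and the
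factors are independent under $\P$.
\end{proof}

The surface tension limits the effect of the disorder in $A$ on the free energy difference,
and it is in turn bounded by the boundary influence on any set around $A$.

\begin{lemma}\label{le:T}
Let $A\Subset\Lambda$.
\begin{enumerate}
\item[(a)] If the couplings of $\xi$ and $\xi'$ differ only on edges contained in $A$, then both
give the same value of $T(A,\Lambda)$, and $|F_\Lambda(\xi)-F_\Lambda(\xi')|\leq T(A,\Lambda)$.
\item[(b)] If $\Gamma\subset\Lambda\setminus A$ intersects every path from $A$ to $\Lambda^\crm$,
then $T(A,\Lambda)\leq16\bar J\,X(\Gamma,\Lambda\setminus A)\leq 16\bar J\,|\Gamma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Z^\pm_\Lambda=\sum_{\tau\in\{\pm1\}^A}w(\tau)Z^{\tau,\pm}$, where only the positive weight
$w$ depends on the couplings inside $A$. The ratio $Z^{\tau,+}/Z^{\tau,-}$ is the expectation of
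the increasing function $\exp(2\sum_{x\in\Lambda,y\notin\Lambda}J_{xy}\sigma_x)$ with boundary
condition $(\tau,-)$, so it increases with $\tau$. Hence $F_\Lambda$ lies between
$\ln(Z^{-,+}/Z^{-,-})$ and $\ln(Z^{+,+}/Z^{+,-})$. This proves (a).

For (b), let $I\supset A$ be the set of sites that can be reached from $A$ without visiting
$\Gamma$. Under $\Pq_{\Lambda\setminus A}$, reveal all spins and the marks of the edges that meet
$I$. Let $W$ be the set of sites of $\Gamma$ that are joined to $A$ by revealed open edges.
If the at most $4|W|$ unrevealed marks at $W$ vanish, then $A\not\leftrightarrow\Lambda^\crm$.
This has conditional probability at least $e^{-16\bar J|W|}$. By Lemma~\ref{le:rep} the mean of
$|W|$ is at most $X(\Gamma,\Lambda\setminus A)$, and Jensen's inequality gives the claim.
\end{proof}

\section{Uniqueness for positive random couplings}\label{sec:AW}
The goal of this section is the following qualitative statement.

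\begin{theorem}\label{th:qual}
Assume in addition that $J_e>0$ almost surely. Then $m(L)\to0$ as $L\to\infty$.
\end{theorem}

As in \cite{AW}, we compare the fluctuations of $F_\Lambda$ with the bound of boundary order
from Lemma~\ref{le:T}. Since single couplings carry no information, we work with blocks of
couplings, as was done for spin glasses in \cite{ANSW}. We first show that the magnetization
can be read off from the bonds. The assumption $h\neq0$ enters here.

\begin{lemma}\label{le:span}
Let $x\in\Z^2$ and $d_0>0$. For the four edges $e\ni x$ let $d_e$ be numbers with
$d_0\leq|d_e|\leq\bar J$, and for a set $S$ of these edges put
$g_S=\exp(\sum_{e\in S}d_e\sigma_e)$. Then there are numbers $b_S$ with $|b_S|\leq C(d_0)$, which
depend only on $h_x$ and $(J_e,d_e)_{e\ni x}$, such that
\begin{align}
\mu(\sigma_x)=\sum_Sb_S\,\mu(g_S)
\end{align}
for every Gibbs measure $\mu$ in a finite or infinite volume that contains $x$.
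\end{lemma}
\begin{proof}
Condition on all spins except $\sigma_x$ and put $a=\sum_{y\sim x}J_{xy}\sigma_y$. Both
$e^{-2h_x\sigma_x}$ and $e^{-2a\sigma_x}$ have conditional mean $\cosh(a-h_x)/\cosh(a+h_x)$.
Therefore
\begin{align}
\cosh2h_x-\mu(\sigma_x)\sinh2h_x=\mu\Bigl(\prod_{e\ni x}(\cosh2J_e-\sigma_e\sinh2J_e)\Bigr).
\end{align}
Insert $\sigma_e=(e^{d_e\sigma_e}-\cosh d_e)/\sinh d_e$, expand the product, and divide by
$\sinh2h_x\neq0$.
\end{proof}

The next lemma takes the place of the shift of a Gaussian field used in \cite{AP,DX,AHP}.
It needs no monotonicity. Let $P=P_1\otimes\dots\otimes P_n$ be a product probability measure
and $f$ a bounded measurable function. For a product probability measure $\nu$, let
$f^\nu_i(\omega)$ be the $\nu$-mean of $f$ with the $i$th coordinate set to $\omega$, and put
\begin{align}
I_i(\nu)=\|f_i^\nu-P_i(f_i^\nu)\|_{L^1(P_i)}.
\end{align}

\begin{lemma}\label{le:tilt}
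Suppose that $\sup f-\inf f\leq T$. Then $\sum_iI_i(P)\leq T\sqrt n$. Moreover, for every
$0<t\leq\sqrt n$ there is a product probability measure $\nu=\bigotimes_i\rho_iP_i$ with
\begin{align}\label{eq:tilt}
\max_i\|\rho_i-1\|_\infty\leq\frac t{\sqrt n},\qquad
\Bigl\|\frac{\d\nu}{\d P}\Bigr\|^2_{L^2(P)}\leq e^{t^2},\qquad
\sum_{i=1}^nI_i(\nu)\leq\frac{4T\sqrt n}t .
\end{align}
\end{lemma}
\begin{proof}
The functions $f_i^P-P(f)$ are projections of $f-P(f)$ onto orthogonal subspaces of $L^2(P)$.
So $\sum_iI_i(P)^2\leq T^2$, and the first claim follows from the Cauchy--Schwarz inequality.

In \eqref{eq:tilt} the first bound implies the second, because $P_i(\rho_i^2)\leq1+t^2/n$.
We may assume $T>0$. Suppose that every $\nu$ that satisfies the first bound violates the third.
Let $N$ be large and $s=t/(2N\sqrt n)$. Start from $\rho_i=1$ and repeat the following step $N$
times: given the current $\nu$, replace every $\rho_i$ by
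\begin{align}
\rho_i+s\bigl(\varphi_i-P_i(\varphi_i)\bigr),\qquad\text{where }
\varphi_i=\sgn\bigl(f_i^\nu-P_i(f_i^\nu)\bigr).
\end{align}
The $\rho_i$ remain probability densities that satisfy the first bound. Since $\nu(f)$ is linear
in each $\rho_i$, one step increases it by $s\sum_iI_i(\nu)+O(s^2)$, where the implied constant
depends only on $n$ and $\|f\|_\infty$. The total increase is at least $2T-O(1/N)$. For large
$N$ this contradicts $\sup f-\inf f\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qual}]
Fix $r\geq1$ and $B=\Lambda_r$. For $\Lambda\supset B$ put
\begin{align}
G_\Lambda(\xi,\omega)=F_\Lambda(\xi^{B,\omega})-\int F_\Lambda(\xi^{B,\omega'})\,\P_B(\d\omega').
\end{align}
This function does not depend on $\xi_B$. By \eqref{eq:dF} it is bounded uniformly in $\Lambda$,
and it converges pointwise to a limit $G$ as $\Lambda\uparrow\Z^2$. By dominated convergence
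\begin{align}
\gamma_R=\Bigl\|\sup_{\Lambda\supset\Lambda_R}|G_\Lambda-G_{\Lambda_R}|\Bigr\|_{L^2(\P\otimes\P_B)}
\to0\qquad\text{as }R\to\infty .
\end{align}
Let $\bar G(\omega)=\int G(\xi,\omega)\,\P(\d\xi)$. We first show that $\bar G=0$ almost everywhere.

For large $L$ choose $n\geq c_rL^2$ disjoint translates $B_i\subset\Lambda_L$ of $B$ by vectors
in $(2\Z)^2$. Let $f(\xi_{B_1},\dots,\xi_{B_n})$ be the mean of $F_{\Lambda_{2L}}$ over the
remaining disorder. Lemma~\ref{le:T} with $A=\Lambda_{L+1}$ gives $\sup f-\inf f\leq CL$.
Fix $t>0$ and $R>r$, take $\nu$ from Lemma~\ref{le:tilt}, and extend it by $\P$ to the remaining
sites. Then $I_i(\nu)$ is the $L^1(\P_B)$ norm of the $\nu$-mean of a translate of $G_\Lambda$,
for some $\Lambda\supset\Lambda_R$. We make three replacements.
Replacing $G_\Lambda$ by $G_{\Lambda_R}$ changes this norm by at most $e^{t^2/2}\gamma_R$, by the
Cauchy--Schwarz inequality. The new function depends on a bounded number of blocks, so replacing
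$\nu$ by $\P$ changes the norm by at most $C_Rt/\sqrt n$. Replacing $G_{\Lambda_R}$ by $G$ changes
it by at most $\gamma_R$. Hence \eqref{eq:tilt} gives
\begin{align}
\|\bar G\|_{L^1(\P_B)}\leq\frac{CL}{t\sqrt n}+(1+e^{t^2/2})\gamma_R+\frac{C_Rt}{\sqrt n}.
\end{align}
Sending $L\to\infty$, then $R\to\infty$, and then $t\to\infty$ proves that $\bar G=0$.

By assumption $p=1$, and $K_e$ is not constant. Let $\tilde K=(\tilde K_e)_{e\ni0}$ be independent
copies of the four exchange constants at the origin, and put $d_e=\beta(\tilde K_e-K_e)$. For a
set $S$ of these edges, let $\xi^S$ be obtained from $\xi$ by replacing $K_e$ with $\tilde K_e$
for $e\in S$. By \eqref{eq:dF},
\begin{align}
\Psi_S:=\ln\frac{\mu^+[\xi](g_S)}{\mu^-[\xi](g_S)}=G\bigl(\xi,(\xi^S)_B\bigr)-G(\xi,\xi_B).
\end{align}
Both $(\xi^S)_B$ and $\xi_B$ have law $\P_B$, so
$\E(\Psi_S\mid\xi_B,\tilde K)=\bar G((\xi^S)_B)-\bar G(\xi_B)=0$. This holds for every $r$, and
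martingale convergence gives $\Psi_S=0$ almost surely. For almost every $\xi$ we can thus choose
$\tilde K$ such that all $d_e$ are non-zero and $\mu^+(g_S)=\mu^-(g_S)$ for all $S$.
Lemma~\ref{le:span} gives $\mu^+(\sigma_0)=\mu^-(\sigma_0)$, and $m(L)\to0$ by dominated convergence.
\end{proof}

\section{Relation between random couplings and random fields}\label{sec:field}
In the random field Ising model, the derivative of $F_\Lambda$ with respect to the field at $x$
is $2\delta_x^\Lambda$. The following proposition is the corresponding statement for random
couplings. For the later argument it is essential that the bound is linear in the boundary
influence, however small that is.

\begin{proposition}\label{pr:field}
There are $r\geq2$ and $c>0$ with the following property. Let $B=\Lambda_r(z)\subset\Lambda$, let
$\nu$ be any probability measure on disorder configurations, and put
$f(\omega)=\int F_\Lambda(\xi^{B,\omega})\,\nu(\d\xi)$. Then
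\begin{align}\label{eq:field}
\|f-\P_B(f)\|_{L^1(\P_B)}\geq c\int X(B,\Lambda)\,\d\nu .
\end{align}
\end{proposition}

We will prove this by inserting special configurations into $B$. We first check that the
insertion reduces the boundary influence by at most a constant factor. Let $B$ be a box, $x\in B$
and $j>0$. A value $\omega$ of $\xi_B$ is called \emph{$j$-transparent with root $x$} if
\begin{itemize}
\item $\chi_w=1$ for all $w\in B$ with a neighbour outside $B$, and $\beta K_e\geq j$ for all
edges $e$ that leave $B$ and whose variable $K_e$ is part of $\omega$;
\item every site of $B$ is either joined to $x$ by a path in $B$ with couplings $J_e\geq j$, or
has no neighbour outside $B$ and four vanishing couplings.
\end{itemize}

\begin{lemma}\label{le:transparent}
Let $B=\Lambda_r(z)\subset\Lambda$ and let $\omega$ be $j$-transparent with root $x$. Then for all $\xi$
\begin{align}
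X(B,\Lambda)[\xi]\leq C(r,j)\,\delta_x^\Lambda[\xi^{B,\omega}].
\end{align}
\end{lemma}
\begin{proof}
For $w\in\Lambda$ we have
$\mu_\Lambda^\pm(\sigma_w)=\mu^\pm_\Lambda(\tanh(h_w+\sum_yJ_{wy}\sigma_y))$. A monotone coupling
shows that, for every disorder,
\begin{align}\label{eq:harnack}
\delta_w^\Lambda\geq c_0\sum_{y\sim w}J_{wy}\delta^\Lambda_y,\qquad
c_0=\cosh(\beta|h|+4\bar J)^{-2}.
\end{align}
Also, $\delta^\Lambda_w=0$ if all couplings at $w$ vanish. Let primes refer to $\xi^{B,\omega}$,
and drop $\Lambda$ from the notation. Iterating \eqref{eq:harnack} along paths gives
$\delta'_w\leq C\delta'_x$ for all $w\in B$.

For $v\in B$ we have $\mu^\pm(\sigma_v)=\mu'^{\pm}(\sigma_vg)/\mu'^{\pm}(g)$, where
$g=\exp(\sum_e(J_e-J'_e)\sigma_e)$ is bounded above and below by constants. The first condition
of transparency implies $J_e\leq CJ'_e$ for every edge that leaves $B$. So for $y\notin B$ both
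$\osc_y(g)$ and $\osc_y(\sigma_vg)$ are at most $C\sum_{w\in B,\,w\sim y}J'_{wy}$. By
\eqref{eq:coupling} and \eqref{eq:harnack},
\begin{align}
\delta_v\leq C\sum_{w\in B}\Bigl(\delta'_w+\sum_{y\sim w}J'_{wy}\delta'_y\Bigr)
\leq C\sum_{w\in B}\delta_w'\leq C\delta'_x .
\end{align}
Summing over $v\in B$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:field}]
If $\omega$ and $\omega'$ are coupled in any way and both have law $\P_B$, then
\begin{align}\label{eq:resample}
\E|f(\omega)-f(\omega')|\leq2\|f-\P_B(f)\|_{L^1(\P_B)}.
\end{align}
We distinguish two cases.

\emph{Case 1: $\P(J_e=0)>0$.} Take $r=2$, $y=z+(1,0)$, and $j>0$ with $\P(\beta K_e\geq j)>0$.
Let $\omega\sim\P_B$. We obtain $\omega'$ from $\omega$ by resampling $\chi_z$ if $p<1$, and by
resampling $K_{zy}$ if $p=1$. Let $E$ be the following event. In $\omega$ the only non-zero
coupling at $z$ is $J:=J_{zy}\geq j$, in $\omega'$ all couplings at $z$ vanish, and $\omega'$ is
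$j$-transparent with root $y$. This event has positive probability. Indeed, if $p<1$ we can take
the three other neighbours of $z$ vacant, and if $p=1$ we can take $K_e=0$ on the three other
edges at $z$. We take all remaining sites occupied and all remaining $\beta K_e\geq j$.

On $E$, the spin $\sigma_z$ is independent of the other spins under
$\mu^\pm=\mu^\pm_\Lambda[\xi^{B,\omega'}]$. Thus
$\mu^\pm(e^{J\sigma_z\sigma_y})=\cosh J+\sinh J\,\tanh h_z\,\mu^\pm(\sigma_y)$. By \eqref{eq:dF}
and Lemma~\ref{le:transparent}, for every $\xi$,
\begin{align}
\sgn(h_z)\bigl(F_\Lambda(\xi^{B,\omega})-F_\Lambda(\xi^{B,\omega'})\bigr)
\geq c\,\delta_y^\Lambda[\xi^{B,\omega'}]\geq c\,X(B,\Lambda)[\xi].
\end{align}
We integrate with respect to $\nu$ and apply \eqref{eq:resample} to obtain \eqref{eq:field}.

\emph{Case 2: $J_e>0$ almost surely.} Choose $0<j_1<j_2$ with $\P(J_e\leq j_1)>0$ and
$\P(J_e\geq j_2)>0$. Let $N$ consist of $z$ and its four neighbours, and put
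$B^\circ=\Lambda_{r-1}(z)$. Let $\omega\sim\P_B$ and let $(\tilde K_e)_{e\ni z}$ be independent
copies of the exchange constants. For $\eta,j>0$ let $E$ be the event that
\begin{align}\label{eq:shield}
\begin{gathered}
\beta K_e\geq j_2\ \text{ and }\ \beta\tilde K_e\leq j_1\ \text{ for all }e\ni z,\qquad
X(N,B^\circ)\leq\eta,\\
\beta K_e\geq j\ \text{ for all variables $K_e$ in }\omega .
\end{gathered}
\end{align}
Here $X(N,B^\circ)$ is a function of $\omega$. We fix $\eta$ below. Given $\eta$,
Theorem~\ref{th:qual} allows us to choose $r\geq2$ such that the first line of \eqref{eq:shield}
has positive probability. We then choose $j$ so small that $\P(E)>0$. On $E$, the configuration
$\omega$ is $j$-transparent with root $z$.

Assume that $E$ occurs. Put $d_e=\beta(\tilde K_e-K_e)$, and take $g_S$ and $b_S$ from
Lemma~\ref{le:span} with $d_0=j_2-j_1$. Let $\omega^S$ be $\omega$ with $K_e$ replaced by
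$\tilde K_e$ for $e\in S$, and put $\lambda_S=\mu^+_{B^\circ}[\omega](g_S)$. The numbers $b_S$ and
$\lambda_S$ depend only on $(\omega,\tilde K)$. Now fix any $\xi$, and write
$\mu^\pm=\mu^\pm_\Lambda[\xi^{B,\omega}]$ and $\delta_z=\delta^\Lambda_z[\xi^{B,\omega}]$.
By \eqref{eq:coupling}, applied in $B^\circ$ and in $\Lambda$, and by \eqref{eq:harnack} at $z$,
\begin{align}
|\mu^\pm(g_S)-\lambda_S|\leq C\eta,\qquad|\mu^+(g_S)-\mu^-(g_S)|\leq C\delta_z .
\end{align}
These constants do not depend on $\eta$, $r$ or $j$, because the couplings at $z$ are at least
$j_2$. Since $g_S\geq e^{-4\bar J}$, the mean value theorem gives
\begin{align}
\Bigl|\lambda_S\ln\frac{\mu^+(g_S)}{\mu^-(g_S)}-\bigl(\mu^+(g_S)-\mu^-(g_S)\bigr)\Bigr|
\leq C\eta\,\delta_z .
\end{align}
Multiply by $b_S$ and sum over $S$. By \eqref{eq:dF} and Lemma~\ref{le:span},
\begin{align}\label{eq:combination}
\sum_Sb_S\lambda_S\bigl(F_\Lambda(\xi^{B,\omega^S})-F_\Lambda(\xi^{B,\omega})\bigr)
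\geq(2-C_*\eta)\,\delta_z ,
\end{align}
where $C_*$ does not depend on $\eta$, $r$ or $j$. We take $\eta=1/C_*$. By
Lemma~\ref{le:transparent} the right-hand side is then at least $cX(B,\Lambda)[\xi]$.
The coefficients $b_S\lambda_S$ are bounded and do not depend on $\xi$. We may therefore
integrate \eqref{eq:combination} with respect to $\nu$, and we find that on $E$
\begin{align}
\sum_S|f(\omega^S)-f(\omega)|\geq c\int X(B,\Lambda)\,\d\nu .
\end{align}
Each $\omega^S$ has law $\P_B$, so \eqref{eq:resample} gives \eqref{eq:field}.
\end{proof}

From now on $r$ is the number from Proposition~\ref{pr:field}. Fix a tiling of $\Z^2$ by
translates of $\Lambda_r$. For finite $V$, let $\Gcal_V$ be the $\sigma$-algebra generated by
the disorder in the tiles that are disjoint from $V$.

\begin{corollary}\label{co:anti}
Let $A\Subset\Lambda$ contain all sites $x$ with $\dist(x,V)\leq2r+1$. Then $T(A,\Lambda)$ is
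$\Gcal_V$-measurable, and for $0<t\leq\sqrt{|V|}/(2r+1)$
\begin{align}
\E\bigl(X(V,\Lambda)\mid\Gcal_V\bigr)&\leq C\sqrt{|V|}\;T(A,\Lambda),\label{eq:mean}\\
\P\Bigl(X(V,\Lambda)\leq\frac Ct\sqrt{|V|}\;T(A,\Lambda)\Bigm|\Gcal_V\Bigr)&\geq\tfrac14e^{-t^2}.
\label{eq:small}
\end{align}
The constant $C$ does not depend on $V$, $A$, $\Lambda$ or $t$.
\end{corollary}
\begin{proof}
Let $B_1,\dots,B_n$ be the tiles that intersect $V$, so that $|V|/(2r+1)^2\leq n\leq|V|$.
Their disorder affects only edges contained in $A$. Freeze the rest of the disorder. By
Lemma~\ref{le:T}(a), we can apply Lemma~\ref{le:tilt} to $F_\Lambda$ as a function of
$\xi_{B_1},\dots,\xi_{B_n}$, with $T=T(A,\Lambda)$. Proposition~\ref{pr:field} gives
$\sum_iI_i(\nu)\geq c\int X(V,\Lambda)\,\d\nu$ for every product measure $\nu$. For $\nu=P$ this
proves \eqref{eq:mean}. For the measure $\nu$ in \eqref{eq:tilt}, Markov's inequality shows that
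the event $E$ in \eqref{eq:small} satisfies $\nu(E)\geq\frac12$ if $C$ is large enough. Finally,
$\nu(E)^2\leq e^{t^2}P(E)$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Exponential decay of the boundary influence}\label{sec:decay}
We now derive Theorem~\ref{th:main} from Corollary~\ref{co:anti}. The plan is due to Ding and
Xia \cite{DX}; see also \cite{AHP}. With a probability that is bounded below, $\Dcal$ has no
circuit in a given annulus. This forces the paths of $\Dcal$ to be much longer than straight
lines, which improves Lemma~\ref{le:T}(b) by a large factor. The first lemma adapts the
comparison of quantiles in \cite{DX,AHP}. Let $\Circ_\ell$ be the event that $\Dcal$ contains a
circuit in $\Lambda_{5\ell}\setminus\Lambda_\ell$ that surrounds $\Lambda_\ell$.

\begin{lemma}\label{le:circ}
There is $c_1>0$ such that $\Qa_{\Lambda_{50\ell}}(\Circ_\ell)\leq1-4c_1$ for all large $\ell$.
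\end{lemma}
\begin{proof}
Put $\Lambda=\Lambda_{50\ell}$ and $Y_z=X(\Lambda_\ell(z),\Lambda_{5\ell}(z))$. On $\Circ_\ell$, the
outermost open circuit $\gamma$ in $\Lambda_{5\ell}\setminus\Lambda_\ell$ around $\Lambda_\ell$
belongs to $\Dcal$. The event that a given circuit is outermost and belongs to $\Dcal$ depends
only on the spins and marks on and outside it. Given this event, the configuration in the set
$I\subset\Lambda_{5\ell}$ of sites enclosed by $\gamma$ has law $\Pq_I$. So $x\in\Lambda_\ell$ is
connected to $\gamma$ with probability $\delta_x^I\geq\delta_x^{\Lambda_{5\ell}}$. By
Lemma~\ref{le:rep},
\begin{align}\label{eq:lasso}
X(\Lambda_\ell,\Lambda)\geq\Pq_\Lambda(\Circ_\ell)\,Y_0 .
\end{align}
We show that the left-hand side is at most $Y_0/2$ with a probability that is bounded below. Put
\begin{align}
\begin{gathered}
A_0=\Lambda_{6\ell},\qquad\Lambda'=\Lambda\setminus A_0,\qquad
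V=\Lambda_{26\ell}\setminus\Lambda_{24\ell},\qquad A=\Lambda_{27\ell}\setminus\Lambda_{23\ell},\\
\Gamma_k=S_{14\ell+k}\cup S_{35\ell+k}\qquad(1\leq k\leq\ell).
\end{gathered}
\end{align}
Each $\Gamma_k$ separates $A$ from the complement of $\Lambda'$. The union of the $\Gamma_k$ is
covered by at most $N=75^2$ boxes $\Lambda_\ell(z)$ with $z\in\ell\Z^2$ and
$\Lambda_{5\ell}(z)\subset\Lambda'\setminus A$. The variables $Y_z$ are identically distributed.
Let $\alpha=1/(2N)$, and choose $M\geq0$ with $\P(Y_0>M)\leq\alpha\leq\P(Y_0\geq M)$.

With probability at least $\frac12$, all boxes of the cover satisfy $Y_z\leq M$. In that case
$\sum_kX(\Gamma_k,\Lambda'\setminus A)\leq NM$, and Lemma~\ref{le:T}(b) gives
$T(A,\Lambda')\leq CM/\ell$. Let $t$ be a constant to be chosen, and let $\ell$ be large.
By \eqref{eq:small} we have $X(V,\Lambda')\leq CM/t$ with probability at least $e^{-t^2}/8$.
The set $V$ is the union of $2\ell$ sets $S_k$, each of which separates $A_0$ from
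$\Lambda^\crm$. Using Lemma~\ref{le:T}(b) again, we see that the event
\begin{align}
E=\bigl\{T(A_0,\Lambda)\leq CM/(t\ell)\bigr\}
\end{align}
has probability at least $e^{-t^2}/8$, for a constant $C$ that does not depend on $t$.

If $M=0$, then $T(A_0,\Lambda)=0$ on $E$. By Lemma~\ref{le:rep} no path of positive couplings then
joins $A_0$ to $\Lambda^\crm$, so $\Pq_\Lambda(\Circ_\ell)=0$ on $E$.

Let $M>0$. The event $E$ depends only on the disorder outside $\Lambda_{6\ell-1}$. It is therefore
independent of $Y_0$ and belongs to $\Gcal_{\Lambda_\ell}$. By \eqref{eq:mean} we have
$\E(X(\Lambda_\ell,\Lambda)\mid E)\leq C'M/t$, with $C'$ independent of $t$. Take
$t=4C'/\alpha$. Conditionally on $E$, the event $\{X(\Lambda_\ell,\Lambda)>M/2\}$ has probability
at most $\alpha/2$, and $\{Y_0\geq M\}$ has probability at least $\alpha$. By \eqref{eq:lasso},
$\Pq_\Lambda(\Circ_\ell)\leq\frac12$ with probability at least $\alpha e^{-t^2}/16$.
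In both cases the lemma follows.
\end{proof}

For $z\in\Z^2$ and a unit vector $v\in\R^2$ consider the rectangle
\begin{align}
R_\ell(z,v)=\{z+av+bv^\perp:|a|\leq3\ell,\ 2\ell\leq b\leq3\ell\}.
\end{align}
We regard edges as line segments, and call the rectangle \emph{crossed} if $\Dcal$ contains a
curve in it that joins its two short sides. Suppose that $R_\ell(0,v)$ and its three rotations by
multiples of $\pi/2$ about the origin are crossed. Then the edges used contain a circuit around
the origin, all of whose points have norm between $2\ell-1$ and $3\sqrt2\,\ell+1$. So
$\Circ_\ell$ occurs. By symmetry and Lemma~\ref{le:circ}, for large $\ell$ and all $z$ and $v$,
\begin{align}\label{eq:rect}
\Qa_{\Lambda_{50\ell}(z)}\bigl(R_\ell(z,v)\text{ is crossed}\bigr)\leq1-c_1 .
\end{align}

In \cite{DX,AHP} such a bound is combined with the theorem of Aizenman and Burchard \cite{AB} on
the tortuosity of random curves. We need a weaker lower bound on the length but a better bound on
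the probability, so we give a direct argument. The length of a path is its number of edges. For
$\kappa\in(0,\infty]$, let $\Short(z,\ell,\kappa)$ be the event that $\Dcal$ contains a path of
length at most $\kappa\ell$ from some $y\in\Lambda_\ell(z)$ to some $y'$ with $|y-y'|\geq\ell$.
We may stop the path at the first such $y'$, and then it lies in $\Lambda_{2\ell}(z)$. Put
\begin{align}
q(\ell,\kappa)=\Qa_{\Lambda_{5\ell}}\bigl(\Short(0,\ell,\kappa)\bigr).
\end{align}
Note that $q(\ell,\kappa)=0$ for $\kappa<1$. The next lemma is a standard coarse graining.

\begin{lemma}\label{le:coarse}
For every $\theta\in(0,1)$ there is $q_\theta>0$, depending only on $\theta$, such that the
following holds. Let $0<\kappa_1<\infty$ and $\kappa_1\leq\kappa_2\leq\infty$ satisfy
$q(\ell,\kappa_1)\leq q_\theta$ and $q(\ell,\kappa_2)\leq q_{1/2}$. Let $n\geq1$ and
$\Lambda\supset\Lambda_{(n+5)\ell}(y)$. Then, with $\Qa_\Lambda$-probability at least $1-2e^{-n}$,
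every path in $\Dcal$ from $y$ to a site $y'$ with $|y-y'|\geq n(\ell+1)$ has length at least
\begin{align}\label{eq:length}
n\ell\bigl((1-\theta)\kappa_1+\tfrac12(\kappa_2-\kappa_1)\bigr).
\end{align}
For $\kappa_2=\infty$ this means that there is no such path.
\end{lemma}
\begin{proof}
Given such a path, put $y_0=y$. For $0\leq i<n$, let $y_{i+1}$ be the site that follows the last
visit of the path to $\{w:|w-y_i|<\ell\}$. This is well defined, because $|y_i-y|\leq i(\ell+1)$.
The sites $y_i$ satisfy $|y_i-y_j|\geq\ell$ for $i\neq j$, and $|y_{i+1}-y_i|<\ell+1$. Let $z_i$ be
a point of $\ell\Z^2$ closest to $y_i$, chosen by a fixed rule. There are at most $25^n$ possible
sequences $z_0,\dots,z_{n-1}$. Since the $y_i$ are separated, there is an absolute constant $C_0$
such that for each $i$ at most $C_0$ indices $j$ satisfy $\dist(z_i,z_j)\leq12\ell$.

Call $i<n$ \emph{$\kappa$-fast} if $\Short(z_i,\ell,\kappa)$ occurs. Among any $\theta n$ or more
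indices, we can select at least $\theta n/C_0$ whose boxes $\Lambda_{5\ell}(z_i)\subset\Lambda$
have mutual distance at least $3$. By Lemma~\ref{le:dom}, the probability that some possible
sequence has at least $\theta n$ indices that are $\kappa$-fast is at most
$50^nq(\ell,\kappa)^{\theta n/C_0}$. This is at most $e^{-n}$ if
$q(\ell,\kappa)\leq q_\theta:=(50e)^{-C_0/\theta}$.

So with probability at least $1-2e^{-n}$, every path has at least $(1-\theta)n$ indices that are
not $\kappa_1$-fast, and at least $n/2$ of these are not even $\kappa_2$-fast. If $i$ is not
$\kappa$-fast, the piece of the path from $y_i$ to $y_{i+1}$ is longer than $\kappa\ell$. This
gives \eqref{eq:length}.
\end{proof}

\begin{proposition}\label{pr:tort}
For every $\kappa<\infty$ there are $C_\kappa,c_\kappa>0$ such that
$q(L,\kappa)\leq C_\kappa e^{-c_\kappa L}$ for all $L$.
\end{proposition}
\begin{proof}
Let $\kappa_*=\sup\{\kappa:q(L,\kappa)\to0\}\in[1,\infty]$. Given $\kappa<\kappa_*$, choose
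$\kappa_1=\kappa_2\in(\kappa,\kappa_*)$, then $\theta$ small, and then $\ell$ large, such that
Lemma~\ref{le:coarse} applies and $(1-\theta)\kappa_1\ell/(\ell+1)>\kappa$. With
$n=\lfloor s/(\ell+1)\rfloor$ we obtain
\begin{align}\label{eq:slow}
\Qa_\Lambda\bigl(\Dcal\text{ contains a path of length}\leq\kappa s\text{ from $y$ to some $y'$
with }|y-y'|\geq s\bigr)\leq C_\kappa e^{-c_\kappa s},
\end{align}
provided that $\Lambda$ contains all $w$ with $\dist(w,y)\leq5s/4$. Summing over
$y\in\Lambda_L$ proves the claim for $\kappa<\kappa_*$. It remains to show that $\kappa_*=\infty$.

Suppose that $\kappa_*<\infty$. We show that paths of almost optimal length are almost straight,
which is unlikely by \eqref{eq:rect}. Fix an integer $k\geq1$, define $\varepsilon$ by
$3\sqrt\varepsilon=10^{-5}/k$, and let $L$ be large. By \eqref{eq:slow}, the following event has
$\Qa_{\Lambda_{5L}}$-probability $1-o(1)$: every path in $\Dcal$ between sites
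$w,w'\in\Lambda_{2L}$ with $|w-w'|\leq2L+2$ has length at least
$(\kappa_*-\varepsilon)(|w-w'|-\varepsilon L)$. On this event, let $\gamma$ be a path from $y$ to
$y'$ that realizes $\Short(0,L,\kappa_*+\varepsilon)$, stopped at the first possible site.
Splitting $\gamma$ at any of its sites $w$ gives
\begin{align}
|y-w|+|w-y'|\leq\Bigl(\frac{\kappa_*+\varepsilon}{\kappa_*-\varepsilon}+2\varepsilon\Bigr)L
\leq(1+5\varepsilon)L .
\end{align}
Since $|y-y'|\geq L$, the path lies in an ellipse with foci $y$ and $y'$ whose minor semi-axis is
at most $3\sqrt\varepsilon L$. So it stays within $3\sqrt\varepsilon L$ of the segment $[y,y']$.

Put $\ell=\lfloor L/(1000k)\rfloor$. Let $\bar y$ and $\bar y'$ be points of
$\lfloor\ell/100\rfloor\Z^2$ closest to $y$ and $y'$. There are at most $Ck^4$ possible pairs
$(\bar y,\bar y')$, and $\gamma$ stays within $\ell/10$ of $[\bar y,\bar y']$. Let $v$ be the unit
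vector that points from $\bar y$ to $\bar y'$. For $1\leq i\leq k$, choose $z_i\in\Z^2$ such that
the centre of $R_\ell(z_i,v)$ is within Euclidean distance $1$ of $\bar y+200i\ell v$. Then
$\gamma$ crosses all $k$ rectangles. The boxes $\Lambda_{50\ell}(z_i)$ lie in $\Lambda_{5L}$ and
have mutual distance at least $3$. Lemma~\ref{le:dom} and \eqref{eq:rect} give
\begin{align}
\limsup_{L\to\infty}q(L,\kappa_*+\varepsilon)\leq Ck^4(1-c_1)^k .
\end{align}
Fix $k$, and with it $\varepsilon$, such that the right-hand side is smaller than $q_{1/2}$.

We apply Lemma~\ref{le:coarse} once more, now with $\kappa_2=\kappa_*+\varepsilon$. Choose
$\kappa_1<\kappa_*$ close to $\kappa_*$, then $\theta$ small, and then a new, fixed and large
$\ell$, such that the lemma applies and
\begin{align}
\frac\ell{\ell+1}\bigl((1-\theta)\kappa_1+\tfrac12(\kappa_2-\kappa_1)\bigr)>\kappa_*+\frac\varepsilon4 .
\end{align}
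Taking $n=\lfloor L/(\ell+1)\rfloor$ and summing over $y\in\Lambda_L$, we get
$q(L,\kappa_*+\varepsilon/4)\to0$. This contradicts the definition of $\kappa_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\kappa\geq1$ be an integer and $L\geq2r+1$. In this proof the constants $C$ do not depend
on $\kappa$. Put $a(L)=Lm(L)$ and
\begin{align}
A=\Lambda_{2L},\qquad\Lambda=\Lambda_{16L},\qquad\Lambda'=\Lambda\setminus A,\qquad
U=\{x:\dist(x,S_{9L})\leq L\}.
\end{align}
We work with the percolation model in $\Lambda'$. Let $N$ be the number of sites of $U$ that are
connected to $A\cup\Lambda^\crm$. Its mean under $\Pq_{\Lambda'}$ is $X(U,\Lambda')$, and
$\E X(U,\Lambda')\leq CL\,a(L)$. Let $\mathrm{Bad}$ be the union of the events
$\Short(z,L,\kappa)$ over $z\in S_{9L}\cap L\Z^2$. By Lemma~\ref{le:dom},
$\Qa_{\Lambda'}(\mathrm{Bad})\leq Cq(L,\kappa)$.

Let $W_0\supset A$ be the set of sites joined to $A$ by open paths in $\Lambda_{9L}$. Let $W_k$ be
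the set of sites at distance $k$ from $W_0$ in the graph of open edges. For $k\geq1$, a shortest
open path from $W_0$ to $W_k$ starts on $S_{9L}$ and lies in $\Dcal$. So outside $\mathrm{Bad}$
\begin{align}\label{eq:layers}
W_1,\dots,W_{\kappa L}\subset U\qquad\text{and}\qquad|W_1|+\dots+|W_{\kappa L}|\leq N .
\end{align}
If moreover $A\leftrightarrow\Lambda^\crm$, all these sets are non-empty, and so $N\geq\kappa L$.
Markov's inequality gives
\begin{align}\label{eq:cross}
\Qa_{\Lambda'}(A\leftrightarrow\Lambda^\crm)\leq Cq(L,\kappa)+\frac{C\,a(L)}\kappa .
\end{align}

Next we bound the surface tension. Fix $\xi$ with $\Pq_{\Lambda'}(\mathrm{Bad})\leq\frac14$, and put
$s=4X(U,\Lambda')/(\kappa L)$. By \eqref{eq:layers} and Markov's inequality, with probability at
least $\frac12$ there is $k\geq1$ such that $W_1,\dots,W_k\subset U$ and $|W_k|\leq s$. Reveal all
spins, and explore $W_0,W_1,\dots$ up to the first such $k$. This reveals only marks of edges that
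meet $W_0\cup\dots\cup W_{k-1}$. With conditional probability at least $e^{-16\bar Js}$, all
unrevealed marks at $W_k$ vanish, and then $A\not\leftrightarrow\Lambda^\crm$. By
Lemma~\ref{le:rep}, $T(A,\Lambda)\leq\ln2+16\bar Js$. The remaining $\xi$ have probability at most
$Cq(L,\kappa)$, and for them we use $T(A,\Lambda)\leq CL$. Hence
\begin{align}
\E\,T(A,\Lambda)\leq\ln2+\frac{C\,a(L)}\kappa+CL\,q(L,\kappa).
\end{align}
On the other hand $\E X(\Lambda_L,\Lambda)\geq|\Lambda_L|\,m(17L)$. So \eqref{eq:mean} with
$V=\Lambda_L$ gives
\begin{align}
a(17L)\leq C_2\Bigl(1+\frac{a(L)}\kappa+L\,q(L,\kappa)\Bigr),
\end{align}
where $C_2$ does not depend on $\kappa$. Take $\kappa\geq2C_2$. By Proposition~\ref{pr:tort}, the
sequence $a(17^i)$ is bounded. We insert this into \eqref{eq:cross} with $L=17^i$, and send first
$i\to\infty$ and then $\kappa\to\infty$. It follows that
$\Qa_{\Lambda'}(A\leftrightarrow\Lambda^\crm)\to0$ along this sequence.

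Put $\ell=30L$. A path that realizes $\Short(0,\ell,\infty)$ joins $\Lambda_{2L}(z)$ to
$\Lambda_{16L}(z)^\crm$ for some $z\in L\Z^2\cap\Lambda_\ell$. By Lemma~\ref{le:dom},
$q(\ell,\infty)\leq61^2\,\Qa_{\Lambda'}(A\leftrightarrow\Lambda^\crm)$. So there is an $\ell$ with
\begin{align}\label{eq:criterion}
q(\ell,\infty)<q_{1/2}.
\end{align}
Fix this $\ell$. Lemma~\ref{le:coarse} with $\kappa_1=\theta=\frac12$ and $\kappa_2=\infty$,
together with Lemma~\ref{le:rep}, gives for all $L\geq1$
\begin{align}
m(L)=\Qa_{\Lambda_L}(0\leftrightarrow\Lambda_L^\crm)
\leq2\exp\Bigl(-\Bigl\lfloor\frac{L-5\ell}{\ell+1}\Bigr\rfloor\Bigr).
\end{align}
Finally, $q(\ell,\infty)$ is continuous in $(\beta,h)$ for fixed $\ell$, and $q_{1/2}$ is an
absolute constant. So \eqref{eq:criterion} holds with the same $\ell$ in a neighbourhood of
$(\beta,h)$. This proves the uniformity on compact sets.
\end{proof}

\begin{remark}
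For positive couplings the proof gives no explicit bound on the correlation length, because the
radius $r$ in Proposition~\ref{pr:field} comes from the qualitative Theorem~\ref{th:qual}.
The finer prediction of \cite{FA,Car}, that the model has the scaling behaviour of the random
field Ising model as $h\to0$, is not addressed here.
\end{remark}

\end{document}
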